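\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\tent}{\mathsf{t}}
\DeclareMathOperator*{\ave}{ave}

\begin{document}

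\title{Local Asymptotic Mixed Normality via Posterior Forgetting and an Application to Jump-Diffusions with Hidden Pure-Jump Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We prove local asymptotic mixed normality for stochastic volatility models in which only the price is observed and the volatility is driven by a locally stable L\'evy process of index $\beta\in(0,2)$. The drift, the jump intensity and the jump activity of the volatility are jointly unknown. The class contains the Barndorff-Nielsen--Shephard models with inverse Gaussian and tempered stable marginals.
With sampling step $h$ and horizon $T$, the local rate is $\sqrt T\,h^{-(2-\beta)/(4+2\beta)}$ for the drift and $\sqrt T\,h^{-\beta/(4+2\beta)}$ for the index. In particular, the mean reversion of the hidden volatility can be estimated on a bounded interval. The Fisher information is expressed through one $3\times3$ matrix attached to a stable process in white noise.
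For fixed $T$ we construct an asymptotically efficient estimator. In the ergodic case we obtain local asymptotic normality however slowly $h$ tends to zero.
The proof rests on a general criterion for hidden Markov arrays that uses neither transition densities nor an explicit filter.

\section{Introduction}

Local asymptotic normality (LAN) determines how accurately a parameter can be estimated. For a LAN model, the convolution and minimax theorems of H\'ajek \cite{haj} give sharp bounds on the performance of estimators. Jeganathan \cite{jeg} extended these theorems to local asymptotic mixed normality (LAMN), in which the limiting Fisher information is random.

For discretely observed diffusions, LAMN on a bounded interval and LAN in the ergodic case are due to Gobet \cite{gob01,gob02}. Kohatsu-Higa, Nualart and Tran \cite{knt} obtained LAN for the drift of an ergodic jump-diffusion. Ogihara and Uehara \cite{ou}, whose paper is our starting point, treated drift, diffusion and jump parameters together. They assume an elliptic diffusion matrix, finite jump activity, and a step that tends to zero fast enough. For stable-like noise we refer to Cl\'ement and Gloter \cite{cg}, Brouste and Masuda \cite{bm}, Bayraktar and Cl\'ement \cite{bc} and Kawamo and Masuda \cite{km}. In all these works the process that jumps is observed.

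In one of the main applications of jump processes it is hidden. Barndorff-Nielsen and Shephard \cite{bns} model the variance of a price as a pure-jump Ornstein--Uhlenbeck process, and Todorov and Tauchen \cite{tt} found empirical support for pure-jump volatility of infinite activity. Such models are usually fitted by moment methods or by simulation \cite{rpd}. Optimal rates are known for other problems of latent volatility: see Hoffmann \cite{hof} for Brownian volatility, Chong et al.\ \cite{cho} for rough volatility, and Liu \cite{liu} for volatility of volatility under active price jumps. LAN or LAMN is known for noisy, integrated and partially observed degenerate diffusions \cite{gj,gg,fo}, where the model is Gaussian on small scales. We are not aware of a LAN or LAMN theorem for hidden L\'evy-driven volatility under high-frequency sampling.

We prove such a theorem (Theorem \ref{main}), and we show that the resulting bound is attained on a bounded interval (Theorem \ref{est}). For example, in the inverse Gaussian model of \cite{bns}, the optimal rate for the mean reversion parameter from $n$ prices on a fixed interval is $n^{3/10}$. If the volatility were driven by a Brownian motion, this parameter could not be estimated consistently on a fixed interval even from the volatility path itself.

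There are two difficulties. The first is that the price is not Markov, and that on the relevant scale the model looks like a stable process in white noise, whose filter is nonlinear and not explicit. We therefore avoid computing the filter. Theorem \ref{crit} shows that LAMN passes from the hidden process to the observations when the posterior law of the hidden process forgets its past. This builds on the principle of preservation under information loss of Le Cam and Yang \cite{ly88}. For a fixed stationary hidden Markov model, LAN was derived from forgetting by Bickel and Ritov \cite{br}, and qualitative forgetting was established in great generality by van Handel \cite{vh}. We need a rate that is uniform in $n$, for a signal that is not ergodic on the relevant scale. We obtain it by exchanging the futures of two posterior samples at a jump, in the spirit of disagreement couplings \cite{vdb}.

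The second difficulty is that the laws of the hidden path are mutually singular, so that there is no complete likelihood to start from. We replace each local alternative by one that changes only the intensity of the jumps above a small threshold, and we show that the observations can hardly tell the two apart. Passing to an approximating model that is close in total variation is the strategy of \cite{ou}. Our approximation is different, and combines the quantile coupling of L\'evy measures \cite{ghkk} with the splitting technique of Nummelin \cite{num}.

Section \ref{sec-main} states the results. Section \ref{sec-crit} proves the general criterion, and Section \ref{sec-tilt} applies it to changes of the jump intensity. Section \ref{sec-lamn} proves the LAMN property of the volatility model. Section \ref{sec-est} constructs the efficient estimator.

\section{Main results}\label{sec-main}

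\subsection{The LAMN property via posterior forgetting}

We write $\|\cdot\|$ for the total variation norm, $\|\cdot\|_p$ for the $L^p$ norm and $\cN$ for a standard normal vector. Let $P_{n,u}$ be probability measures indexed by a local parameter $u\in\R^p$, defined for bounded $u$ when $n$ is large. We use Condition (L) of \cite{ou} in the following form.

\begin{description}
\item[Condition (L) with limit $\Gamma$.] There are observable vectors $V_n$ and nonnegative definite matrices $\cT_n$ such that, under $P_{n,0}$ and for every sequence $u_n\to u$,
\[
\log\frac{dP_{n,u_n}}{dP_{n,0}}=u^\top V_n-\frac12u^\top\cT_nu+o_P(1),\qquad (V_n,\cT_n)\Rightarrow(\Gamma^{1/2}\cN,\Gamma),
\]
where $\cN$ is independent of $\Gamma$.
\end{description}
If $\Gamma$ is almost surely positive definite, this is the LAMN property. If $\Gamma$ is also nonrandom, it is LAN.

Under a probability measure $P_n$, let $\sY_0$ and $(\sU_j,\sX_j)$, $1\le j\le m_n$, take values in Polish spaces, and let $(\cF_j)$ be their filtration. Let $\sY_j$ be a function of $\sU_j$, and suppose that the law of $(\sU_j,\sX_j)$ given $\cF_{j-1}$ depends only on $\sY_{j-1}$. Only the $\sX_j$ are observed. Put $\cG_l=\sigma(\sX_1,\dots,\sX_l)$ and $\cG=\cG_{m_n}$. Let $m=m_n\to\infty$, let $\ep=\ep_n$ satisfy $m\ep^2\to1$, and let
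\[
\frac{dP_{n,u}}{dP_n}=\prod_{j=1}^{m}(1+\ep\zeta_j(u)),\qquad \zeta_j(0)=0 .
\]
Expectations are taken under $P_n$.

\begin{description}
\item[Assumption (A1).] The $\zeta_j(u)$ and certain vectors $s_j\in\R^p$ are functions of $(\sY_{j-1},\sU_j)$ with zero mean given $\cF_{j-1}$, and $E[|s_j|^8|\cF_{j-1}]\le C$. If $u_n\to u$, then $E[|\zeta_j(u_n)-u^\top s_j|^2|\cF_{j-1}]\le\omega_n$ for all $j$, where $\omega_n\to0$ is nonrandom.
\item[Assumption (A2).] There are $C,c>0$ such that, for all large $n$ and $0\le i\le j\le l\le m$,
\[
E\big\|\cL(\sY_j|\cG_l,\sY_i)-\cL(\sY_j|\cG_l)\big\|\le Ce^{-c(j-i)} .
\]
\end{description}
For $r\in\mathbb N$, let $e_b=br\wedge m$ and $I_b=\{e_{b-1}+1,\dots,e_b\}$ for $1\le b\le\lceil m/r\rceil$. Put
\[
S_b=\sum_{j\in I_b}s_j,\qquad \check S_b=E\big[S_b\big|\sY_{e_{b-1}},(\sX_j)_{j\in I_b}\big],\qquad
\cT_{n,r}=\ep^2\sum_bE\big[\check S_b\check S_b^\top\big|\sY_{e_{b-1}}\big].
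\]
Thus $\cT_{n,r}$ is the information when each block is analysed separately with its initial state known.
\begin{description}
\item[Assumption (A3).] There are random matrices $\Gamma_r$ and $\Gamma$ such that $\cL(\cT_{n,r}|P_{n,u})\to\cL(\Gamma_r)$ for all $r$ and $u$, and $\Gamma_r\Rightarrow\Gamma$ as $r\to\infty$.
\end{description}

\begin{theorem}\label{crit}
Assume (A1)--(A3). Then the restrictions of $P_{n,u}$ to $\cG$ satisfy Condition (L) with limit $\Gamma$ and $V_n=E[\ep\sum_js_j|\cG]$. The likelihood ratios are bounded in $L^2$.
\end{theorem}

\subsection{The information of a stable process in white noise}

Fix $\beta\in(0,2)$, $K_+>0$ and $K_-\ge0$, with $K_+=K_-$ if $\beta=1$. Let $\nu_*(x)=K_\pm|x|^{-1-\beta}$ for $\pm x>0$. Let $\xi$ be the strictly stable process with L\'evy density $\nu_*$, symmetric if $\beta=1$, and let $\tilde N_*$ be its compensated jump measure. With an independent Brownian motion $B$, put
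\[
Z_t=\int_0^t\xi_s\,ds+B_t .
\]
Call a Borel function $g$ \emph{admissible} if it vanishes near $0$ and $|g(x)|\le C(1+|\log|x||)$. For such $g$ and real $r>0$, let
\[
Q_r(g)=\frac1rE\bigg[E\bigg[\int_0^r\!\!\int g(x)\tilde N_*(dt,dx)\,\bigg|\,Z_t,\ t\le r\bigg]^2\bigg].
\]
This is the Fisher information per unit time in $Z$ for the family of L\'evy densities $e^{sg}\nu_*$ at $s=0$.

For $w=(w_0,w_1,w_2)$ and $\eta>0$, put $\psi_w(x)=w_1-w_2\log|x|$ and
\[
g_{w,\eta}=\psi_w1_{\{|x|>\eta\}}+\frac{w_0+d_\eta(w)}{\int_\eta^{2\eta}x\nu_*\,dx}1_{(\eta,2\eta]},\qquad
d_\eta(w)=\begin{cases}\int_{|x|\le\eta}x\psi_w\nu_*\,dx&(\beta<1),\\ 0&(\beta=1),\\ -\int_{|x|>\eta}x\psi_w\nu_*\,dx&(\beta>1).\end{cases}
\]
For small $\eta$, the direction $g_{w,\eta}$ imitates a change of $w_0$ in the drift, $w_1$ in the log-intensity and $w_2$ in the index of $\xi$.

\begin{proposition}\label{info}
(i) The limit $Q(g)=\lim_{r\to\infty}Q_r(g)$ exists for every admissible $g$.

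(ii) There is a positive definite matrix $\cI=(\cI_{ij})_{0\le i,j\le2}$, depending only on $(\beta,K_+,K_-)$, such that $\lim_{\eta\to0}Q(g_{w,\eta})=w^\top\cI w$ for all $w\in\R^3$.
\end{proposition}

\subsection{The LAMN property for pure-jump stochastic volatility}

Consider the jump-diffusion
\begin{equation}\label{model}
dX_t=\mu(Y_t)dt+e^{\phi(Y_t)/2}dW_t+dJ_t,\qquad dY_t=a(Y_t,\theta)dt+dL_t,\qquad X_0=0 .
\end{equation}
Here $W$ is a Brownian motion, $L$ is a L\'evy process, and $Y_0,W,L$ are independent. The price jump process $J$ is the sum of an independent compound Poisson process and of co-jumps: for a fixed $z_0>0$, each jump of $L$ of size $z$ with $|z|>z_0$ produces a conditionally independent jump of $J$, whose law may depend on $z$.

The parameter is $\alpha=(\theta,\gamma,\beta)$, where $\theta$ lies in an open set $\Theta\subset\R^d$. Its true value is $\alpha_0=(\theta_0,\gamma_0,\beta_0)$. The functions $\mu$ and $\phi$, the law of $Y_0$ and the conditional law of $J$ given $L$ do not depend on $\alpha$. We observe only $(X_{ih})_{i=0}^n$, where $h=h_n$, and we put $T_n=nh$.

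\begin{description}
\item[Assumption (C1).] The process $L$ has L\'evy density $f_\alpha(z)=e^\gamma|z|^{-1-\beta}K(z)$, no Gaussian part, and zero drift relative to a truncation function $\chi$. The function $K\ge0$ is bounded and Borel, with limits $K_\pm$ at $0\pm$. We have $K_+>0$, and either $K_->0$ or $K=0$ on $(-\infty,0)$. One of the following holds:
(a) $\beta_0<1$ and $\chi=0$;
(b) $\beta_0>1$ and $\chi(z)=z1_{\{|z|\le1\}}$;
(c) $\beta_0=1$, $K$ is even and $\chi(z)=z1_{\{|z|\le1\}}$.

\item[Assumption (C2).] There is an open interval $I$ on which $\phi$ is $C^1$ with $\phi'>0$ and $\mu$ is locally Lipschitz, and $a\in C^1(I\times\Theta)$. For every $\alpha$, the solution satisfies $Y_t,Y_{t-}\in I$ for all $t$.

\item[Assumption (C3).] One of the following holds.

(F) $T_n=T$ is fixed. We then let $\pi=T^{-1}\int_0^T\delta_{Y_t}dt$ be the occupation measure under $\alpha_0$.

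(E) $h\to0$, $T_n\to\infty$, and
\begin{equation}\label{global}
I=\R,\quad 0<\inf\phi'\le\sup\phi'<\infty,\quad\sup|\partial_ya|<\infty,\quad \mu e^{-\phi/2}\text{ is bounded and Lipschitz}.
\end{equation}
There is a probability measure $\pi$ such that, under $\alpha_0$, $T^{-1}\int_0^Tg(Y_t)dt\to\int g\,d\pi$ in probability as $T\to\infty$ for every $g\in L^1(\pi)$. The function $\bar a=\sup_\theta|\partial_\theta a(\cdot,\theta)|$ is locally bounded and belongs to $L^4(\pi)$.

\item[Assumption (C4).] With $\dot a=\partial_\theta a(\cdot,\theta_0)$, the matrix $\int\dot a\dot a^\top d\pi$ is almost surely positive definite.
\end{description}

The relevant scales are
\begin{equation}\label{scales}
k=\lceil h^{-2/(2+\beta_0)}\rceil,\qquad\tau=kh,\qquad\delta=\tau^{1/\beta_0},\qquad\ep=(\tau/T_n)^{1/2},
\end{equation}
so that $k\delta^2\to1$. In a \emph{cell} of length $\tau$ the noise moves the volatility by about $\delta$, and the $k$ returns of the cell measure the volatility with the same accuracy. For $u=(u_0,u_1,u_2)\in\R^d\times\R\times\R$, define the rate matrix $R_n$ by
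\[
R_nu=\ep\,\big(\tau^{-1}\delta\,u_0,\ u_1+u_2\log\delta,\ u_2\big),
\]
and let $P_{n,u}$ be the law of the observations under $\alpha_0+R_nu$. Let $\cI$ be the matrix of Proposition \ref{info} for $(\beta_0,K_+,K_-)$, and put
\begin{equation}\label{Gamma}
\begin{gathered}
\rho(y)=\Big(\frac{2e^{\gamma_0}}{\phi'(y)^2}\Big)^{1/(2+\beta_0)},\qquad\varsigma(y)=e^{-\gamma_0}\rho(y)^{\beta_0},\\
M(y)u=\Big(\frac{\varsigma(y)}{\rho(y)}\dot a(y)^\top u_0,\ u_1-u_2\log\rho(y),\ u_2\Big),\qquad
\Gamma=\int\frac{M(y)^\top\cI M(y)}{\varsigma(y)}\,\pi(dy).
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Assume (C1)--(C3). Then $\{P_{n,u}\}$ satisfies Condition (L) with the limit $\Gamma$ in \eqref{Gamma}. If (C4) also holds, then $\Gamma$ is almost surely positive definite, so the model is LAMN under (F) and LAN under (E).
\end{theorem}

By the convolution and minimax theorems \cite{jeg}, the law of $\Gamma^{-1/2}\cN$ is then the efficiency bound for $R_n^{-1}(\hat\alpha_n-\alpha_0)$. The rates for $\theta$, $\beta$ and $\gamma$ are, respectively,
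\[
\sqrt{T_n}\,h^{-(2-\beta_0)/(4+2\beta_0)},\qquad\sqrt{T_n}\,h^{-\beta_0/(4+2\beta_0)},\qquad\sqrt{T_n}\,h^{-\beta_0/(4+2\beta_0)}/\log(1/h).
\]
The need for a non-diagonal rate matrix is familiar from directly observed stable processes \cite{bm}. The bound is attained under a further condition.

\begin{description}
\item[Assumption (C5).] The set $\Theta$ is bounded and convex, and $a(y,\theta)=\theta^\top A(y)$. The functions $A$ and $\phi$ are $C^\infty$ on $I$, and $|K(z)-K_\pm|\le C|z|$ for $\pm z>0$.
\end{description}

\begin{theorem}\label{est}
Assume (C1), (C2), (F), (C4) and (C5). There are estimators $\alpha_n^*$, constructed without knowledge of $\alpha_0$, such that
\[
R_n^{-1}(\alpha_n^*-\alpha_0)=\cT_n^{-1}V_n+o_P(1)\Rightarrow\Gamma^{-1/2}\cN .
\]
In particular, $\alpha_n^*$ is asymptotically efficient.
\end{theorem}

\begin{example}\rm
\begin{enumerate}
\item Take $I=(0,\infty)$, $\phi(y)=\log y$, $a(y,\theta)=-\theta y$, an affine $\mu$ and a subordinator $L$. This is the model of \cite{bns}. Inverse Gaussian marginals correspond to $\beta_0=1/2$ and $K(z)=(1+bz)e^{-bz/2}1_{\{z>0\}}$ with $b>0$. Under (F) both theorems apply. The rate for $\theta$ is $n^{3/10}$, and the corresponding entry of $\Gamma$ is $\cI_{00}e^{-\gamma_0}(2e^{\gamma_0})^{-3/5}T^{-1}\int_0^TY_t^{4/5}dt$. Tempered stable marginals give every $\beta_0\in(0,1)$.
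\item Take $\phi(y)=y$, $\mu=0$, $a(y,\theta)=\theta_1-\theta_2y$ with $\theta_2>0$ and $\Theta$ bounded and convex, and $K(z)=e^{-|z|}$. The log-variance is then an Ornstein--Uhlenbeck process driven by symmetric tempered stable noise. Theorem \ref{main} applies under both (F) and (E) for every $\beta_0\in(0,2)$, and Theorem \ref{est} applies under (F).
\end{enumerate}
\end{example}

\begin{remark}\rm
The shape $K$ enters $\Gamma$ only through $K_\pm$ and the measure $\pi$, and $\mu$ and $J$ do not enter at all. No relation between $n$ and $h$ is needed in (E) beyond $h\to0$ and $nh\to\infty$.
\end{remark}

\begin{remark}\rm
We have no closed form for $\cI$. The estimator $\alpha_n^*$ improves an explicit rate-optimal estimator by finitely many evaluations of the exact likelihood, so it treats $K,\mu,\phi$ and the laws of $Y_0$ and $J$ as known. We do not construct an estimator under (E). Compound Poisson volatility, and leverage through the small jumps of $L$, are not covered.
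\end{remark}

\section{The LAMN property via posterior forgetting}\label{sec-crit}

From now on $C$ and $c$ denote positive constants that may change from line to line. Let $\cH$ be generated by $\cG$ and all the $\sY_{e_b}$. By the Markov property, the blocks $(\sU_j)_{j\in I_b}$ are independent given $\cH$, and the conditional law of block $b$ depends only on $\sY_{e_{b-1}}$, $\sY_{e_b}$ and $(\sX_j)_{j\in I_b}$. Put $\bar S_b=E[S_b|\cH]$. Both $\bar S_b$ and $\check S_b$ are martingale differences for $(\cF_{e_b})$. By Burkholder's inequality their $L^4$ norms are at most $C\sqrt r$.

\begin{lemma}\label{blocks}
Assume (A1) and (A2), and let $V_n=E[\ep\sum_js_j|\cG]$. For $1\le r\le m$, we have $\|\bar S_b-\check S_b\|_2\le C$ and
\[
\Big\|V_n-\ep\sum_b\bar S_b\Big\|_2+\Big\|V_n-\ep\sum_b\check S_b\Big\|_2\le\frac C{\sqrt r},\qquad
\big\|\cT_{n,r}-E[\cT_{n,r}|\cG]\big\|_2\le C\sqrt{r/m}.
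\]
\end{lemma}

\begin{proof}
Let $A,A'$ be hidden variables. Let $\mathfrak b$ be the total variation distance between the law of $(\sX_1,\dots,\sX_l,A,A')$ and the law obtained by making $A$ and $A'$ independent given $\cG_l$. Let $F$ be a function of $(\cG_l,A)$ and $F'$ a function of $(\cG_l,A')$. H\"older's inequality for the absolute difference of the two laws gives
\begin{equation}\label{cov}
\big|E[{\rm Cov}(F,F'|\cG_l)]\big|\le2\,\mathfrak b^{1-1/q-1/q'}\|F\|_q\|F'\|_{q'}\qquad(1/q+1/q'<1).
\end{equation}
Given $\cG_l$, the hidden sequence is still Markov. So (A2) gives $\mathfrak b\le Ce^{-c(j-i)}$ if $A$ depends on $\sY_0,\sU_1,\dots,\sU_i$ and $A'$ depends on $\sY_j,\sU_{j+1},\dots$

Let $l\ge e_b$ and $j\in I_b$, and let $d_j$ be the distance from $j$ to $\{e_{b-1},e_b\}$. Two applications of this bound show that the law of the triple $\sY_{e_{b-1}}$, $(\sY_{j-1},\sU_j)$, $\sY_{e_b}$ is within $Ce^{-cd_j}$ of the conditional product law. Hence $\mathfrak b\le Ce^{-cd_j}$ for $A=(\sY_{e_{b-1}},\sY_{e_b})$ and $A'=(\sY_{j-1},\sU_j)$. By \eqref{cov} with $(q,q')=(4/3,8)$ and duality,
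\[
\|E[s_j|\cG_l,A]-E[s_j|\cG_l]\|_4\le Ce^{-cd_j}.
\]
Summing over $j\in I_b$, we obtain
\begin{equation}\label{edge}
\|\bar S_b-E[S_b|\cG_l]\|_4\le C\qquad(l\ge e_b).
\end{equation}

Since $\check S_b=E[\bar S_b|\cG_{e_b},\sY_{e_{b-1}}]$ is an orthogonal projection, \eqref{edge} with $l=e_b$ gives $\|\bar S_b-\check S_b\|_2\le C$. By orthogonality of martingale differences, $\|\ep\sum_b(\bar S_b-\check S_b)\|_2\le C/\sqrt r$.

Next, $D_b=\bar S_b-E[S_b|\cG]$ is a function of $(\cG,\sY_{e_{b-1}},\sY_{e_b})$ with zero mean given $\cG$. By \eqref{edge} and \eqref{cov} with $q=q'=4$, we have $|E[D_b^\top D_{b'}]|\le Ce^{-c|b-b'|}$. Hence $\|\ep\sum_bD_b\|_2\le C/\sqrt r$. The last assertion follows from \eqref{cov} in the same way, because the $b$th term of $\cT_{n,r}$ is a function of $\sY_{e_{b-1}}$ bounded by $Cr\ep^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{crit}.}
By (A3) we can choose $r=r_n\to\infty$ so slowly that $r/m\to0$ and $\cL(\cT_{n,r}|P_{n,u})\to\cL(\Gamma)$ for every rational $u$. Put $\cT_n=E[\cT_{n,r}|\cG]$, and let $u_n\to u$. By (A1), the density $dP_{n,u_n}/dP_n$ has second moment at most $(1+C\ep^2)^m\le C$. The same bound holds for its conditional expectations $\Lambda_n^{\cH}$ and $\Lambda_n^{\cG}$.

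We have $\Lambda_n^\cH=\prod_b(1+x_b)$, where $x_b=E[\prod_{j\in I_b}(1+\ep\zeta_j(u_n))-1|\cH]$. By (A1), the variables $x_b-\ep u^\top\bar S_b$ are martingale differences, and the sum of their second moments is at most $C(\omega_n+r\ep^2)\to0$. Also $\sum_bE|\ep\bar S_b|^4\le Cr/m\to0$. Taylor's formula and Lemma \ref{blocks} now give
\begin{align*}
\log\Lambda_n^\cH&=\ep\sum_bu^\top\bar S_b-\frac{\ep^2}2\sum_b(u^\top\bar S_b)^2+o_P(1)\\
&=u^\top V_n-\frac{\ep^2}2\sum_b(u^\top\check S_b)^2+o_P(1)=u^\top V_n-\frac12u^\top\cT_nu+o_P(1).
\end{align*}
Put $\Lambda_n'=\exp(u^\top V_n-u^\top\cT_nu/2)$, which is tight and $\cG$-measurable. For every $K'>0$,
\[
\limsup_nE|\Lambda^\cG_n-\Lambda^\cH_n|\le2\limsup_nE|\Lambda_n^\cH-\Lambda_n'\wedge K'|\le C/K' .
\]
So $\Lambda_n^\cG$ has the same expansion.

Let $(V,\Gamma)$ be a weak limit point of $(V_n,\cT_n)$. The $L^2$ bound implies contiguity, so $\cT_n-\cT_{n,r}\to0$ under $P_{n,u}$ as well. For rational $u$ and bounded continuous $g$, uniform integrability gives
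\[
E\big[e^{u^\top V-u^\top\Gamma u/2}g(\Gamma)\big]=\lim_nE_{P_{n,u}}[g(\cT_n)]=E[g(\Gamma)].
\]
Hence $V$ has the law $N(0,\Gamma)$ given $\Gamma$. \qed

\medskip
The next lemma is a variant of the approximation theorem in Section 2.2 of \cite{ou}.

\begin{lemma}\label{approx}
Suppose that $\{P^\eta_{n,u}\}$ satisfies (L) with limit $\Gamma_\eta$ for each $\eta$, and that $\Gamma_\eta\Rightarrow\Gamma$ as $\eta\to0$. If $\lim_{\eta\to0}\limsup_n\|P_{n,u_n}-P^\eta_{n,u_n}\|=0$ for every convergent sequence $(u_n)$, then $\{P_{n,u}\}$ satisfies (L) with limit $\Gamma$.
\end{lemma}

\begin{proof}
For densities $p_0,p_1,q_0,q_1$ with $p_0,q_0>0$, we have $p_0|p_1/p_0-q_1/q_0|\le|p_1-q_1|+(q_1/q_0)|p_0-q_0|$. Likelihood ratios are tight by Markov's inequality. So the log-likelihood ratios $\ell_n(u_n)$ of $\{P_{n,u}\}$, along finitely many convergent sequences, converge jointly in law to the values of $u^\top\Gamma^{1/2}\cN-u^\top\Gamma u/2$. With the unit vectors $\mathbf e_i$, define
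\begin{equation}\label{polar}
[V_n]_i=\tfrac12\big(\ell_n(\mathbf e_i)-\ell_n(-\mathbf e_i)\big),\qquad[\cT_n]_{ij}=\ell_n(\mathbf e_i)+\ell_n(\mathbf e_j)-\ell_n(\mathbf e_i+\mathbf e_j).
\end{equation}
Then $(V_n,\cT_n)\Rightarrow(\Gamma^{1/2}\cN,\Gamma)$, and the remainder in (L) converges in law to $0$. It remains to replace $\cT_n$ by its positive part.
\end{proof}

\section{The LAMN property for changes of the jump intensity}\label{sec-tilt}

In this section and in Section \ref{sec-tv} we work under the following assumption. Localization will remove it.
\begin{description}
\item[Assumption (G).] (C1) and (C2) hold. Either (E) holds, or (F) and \eqref{global} hold and $\partial_\theta a$ is bounded and uniformly continuous.
\end{description}
We write $\beta=\beta_0$, $f=f_{\alpha_0}$, and $P$ for the law under $\alpha_0$. Let $m=\lceil n/k\rceil$. Let $\sU_j$ be the path of $Y$ on the $j$th cell $[(j-1)\tau,j\tau]$, let $\sY_j=Y_{j\tau}$, and let $\sX_j$ be the vector of returns $\Delta_iX=X_{ih}-X_{(i-1)h}$ observed in that cell.

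\subsection{Preliminary estimates}

The process $\xi^n_t=\delta^{-1}L_{\tau t}$ has the L\'evy density and the truncation function
\[
\nu_n(x)=e^{\gamma_0}K(\delta x)|x|^{-1-\beta},\qquad\chi_n(x)=\chi(\delta x)/\delta .
\]
In each of the cases (a)--(c), its characteristics converge to those of the strictly stable process with L\'evy density $e^{\gamma_0}\nu_*$. Truncating the jumps at size $x$ and using Doob's inequality, we get
\begin{equation}\label{tail}
P\Big(\sup_{t\le s}|L_t|>x\Big)\le Csx^{-\beta}\qquad(s\le1,\ x>0).
\end{equation}
Let $\sy_t(y)$ be the flow of $\dot y=a(y,\theta_0)$. Gronwall's inequality gives
\begin{equation}\label{flow}
|Y_t-\sy_t(Y_0)-L_t|\le Ct\sup_{s\le t}|L_s|\qquad(t\le1).
\end{equation}

Given $Y$, we have $\Delta_i(X-J)=\mu_i+\sqrt{v_i}\,\se_i$. Here the $\se_i$ are independent standard normal variables, and $\mu_i$ and $v_i$ are the integrals of $\mu(Y_t)$ and $e^{\phi(Y_t)}$ over the $i$th step. Suppose that a second path, with integrals $\mu_i'$ and $v_i'$, differs from $Y$ by at most $D\le1$ on this step. Then \eqref{global} gives
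\begin{equation}\label{gauss}
\mu_i^2\le Chv_i,\qquad|\log(v_i'/v_i)|\le CD,\qquad|\mu_i'-\mu_i|\le CD\sqrt{hv_i}.
\end{equation}
The first bound has the following consequence.
\begin{itemize}
\item[($*$)] On a fixed number of cells, setting $\mu=0$ and $J=0$ changes the joint law of the hidden path and the returns by $O(\sqrt\tau)$ in total variation, uniformly in the initial level.
\end{itemize}

\subsection{Verifying Condition (A2)}

\begin{proposition}\label{forget}
Under (G), Condition (A2) holds.
\end{proposition}

\begin{proof}
We first define a good event on a stretch of $\ell$ cells that starts at time $0$ from the level $y$. All bounds are uniform in $y$ and hold for large $n$.

\emph{Step 1: the returns locate the level.} Put
\[
\bar X=\frac1k\sum_{i\le k}\log(\Delta_iX)^2,\qquad F(y)=\frac1k\sum_{i\le k}\log\int_{(i-1)h}^{ih}e^{\phi(\sy_t(y))}dt+E\log\se_1^2 .
\]
By \eqref{tail}--\eqref{gauss} and ($*$), there is $c_1$ such that $|\bar X-F(y)|\le c_1\delta$ with probability at least $0.99$. Since $F'\ge c>0$, two levels that satisfy this inequality for the same returns differ by at most $c_2\delta$, for a constant $c_2$.

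\emph{Step 2: a jump absorbs a change of level.} Let $\sigma$ be the time of the first jump of $L$ with size in $D=(c_3\delta,2c_3\delta)$, and let $\omega$ be the path of $L$ on the stretch with this jump removed. The size of the jump is independent of $(\sigma,\omega)$ and has a density $p_D\propto f1_D$. The ratio $\sup_Dp_D/\inf_Dp_D$ is bounded by a constant that does not depend on $c_3$, and $\tau\int_Df\ge c\,c_3^{-\beta}$. Choose first $c_3$ and then $\ell$ so large that, with probability at least $0.98$, we have $\sigma<\ell\tau$ and the jump size lies at distance more than $2c_2\delta$ from the ends of $D$.

On $\{\sigma<\ell\tau\}$ put $V=(\sigma,\omega,Y_\sigma)$. The pair $(y,V)$ determines the hidden path, and $V$ alone determines its final level. Let $Y^y_{\sigma-}$ be the level reached from $y$ just before $\sigma$. The joint density of $V$ and the returns $x$ of the stretch is
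\[
\varpi(y,V)=p_D(Y_\sigma-Y^y_{\sigma-})\,p(x|y,V),
\]
with respect to a product measure $dV\,dx$ that does not depend on $y$. For fixed $V$, the path is a $2$-Lipschitz function of $y$ in the supremum norm. So, on the event just described, the first factor decreases by at most a fixed factor when $y$ is replaced by $y'$ with $|y'-y|\le c_2\delta$.

\emph{Step 3: the same holds for the second factor.} Let $p^\circ$ be the conditional density of the returns when $J=0$. With probability $1-O(\tau)$, the stretch contains no price jump and no jump of $L$ of size exceeding $z_0$ in modulus. In that case $p(x|y',V)\ge p^\circ(x|y',V)/2$ for all $y'$. The joint laws with and without $J$ are at distance $O(\tau)$, so $p(x|y,V)\le3p^\circ(x|y,V)$ with probability $1-O(\tau)$.

Let $\lambda_i(y')=\log(v_i(y')/v_i(y))$. By \eqref{gauss} and $\sqrt h\le C\delta$, uniformly for $|y'-y|\le c_2\delta$,
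\[
\log\frac{p^\circ(x|y',V)}{p^\circ(x|y,V)}=\frac12\sum_{i\le\ell k}\lambda_i(y')(\se_i^2-1)+O\Big(\delta^2\sum_{i\le\ell k}(1+\se_i^2)\Big).
\]
The last term is $O_P(1)$. The functions $\lambda_i$ are independent of the $\se_i$, vanish at $y$, and have bounded derivatives. Hence
\[
E\sup_{|y'-y|\le c_2\delta}\Big|\sum_i\lambda_i(y')(\se_i^2-1)\Big|\le\int_{|y'-y|\le c_2\delta}E\Big|\sum_i\lambda_i'(y')(\se_i^2-1)\Big|dy'\le C\delta\sqrt k\le C .
\]

Call the stretch \emph{good} if the inequality of Step 1 holds, $\sigma<\ell\tau$, and $\varpi(y',V)\ge c_0\varpi(y,V)$ whenever $|y'-y|\le c_2\delta$. Steps 1--3 show that, for a small $c_0>0$, a stretch is good with probability at least $0.9$, whatever its initial level.

\emph{Step 4: exchanging the futures.} Fix $i\le j\le l$. Starting at time $i\tau$, cut $[i\tau,j\tau]$ into $N\ge(j-i)/\ell-2$ consecutive, completely observed stretches and a remainder. Take two copies of the hidden process that are independent given $\cG_l$, and denote the second by primes. If the copies start stretch $s$ at $y,y'$ and have the variables $V,V'$ there, put
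\[
q_s=1\wedge\frac{\varpi(y,V')\varpi(y',V)}{\varpi(y,V)\varpi(y',V')}.
\]
Put $q_s=0$ if one of the copies has no jump in $D$ in that stretch. Let $|g|\le1$ and $\Delta=g(\sY_j)-g(\sY_j')$.

Condition on $\cG_l$ and on both copies up to the start of stretch $s$. By Bayes' formula, $V$ then has a density proportional to $\varpi(y,V)\mathsf h(V)$ on $\{\sigma<\ell\tau\}$, where $\mathsf h(V)$ is the density of the later returns given the final level. The conditional mean of $g(\sY_j)$ given $V$ is a function $\bar g(V)$ that does not involve $y$. So the conditional mean of $q_s\Delta$ is proportional to
\[
\iint\min\{\varpi(y,V)\varpi(y',V'),\,\varpi(y,V')\varpi(y',V)\}\,\mathsf h(V)\mathsf h(V')\,(\bar g(V)-\bar g(V'))\,dV\,dV' .
\]
This vanishes by antisymmetry in $(V,V')$. Since $1-\prod_s(1-q_s)=\sum_sq_s\prod_{s'<s}(1-q_{s'})$, it follows that
\[
E[\Delta|\cG_l,\sY_i,\sY_i']=E\Big[\Delta\prod_s(1-q_s)\Big|\cG_l,\sY_i,\sY_i'\Big].
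\]
Take the supremum over $g$ and average over $\sY_i'$. This gives
\[
E\|\cL(\sY_j|\cG_l,\sY_i)-\cL(\sY_j|\cG_l)\|\le2E\prod_s(1-q_s).
\]

If stretch $s$ is good for both copies, then $|y-y'|\le c_2\delta$ by Step 1, and hence $q_s\ge c_0^2$. Each copy, together with the returns, has the original law. By Azuma's inequality it has at least $0.6N$ good stretches, except with probability $e^{-cN}$. When this holds for both copies, at least $0.2N$ stretches are good for both. Therefore $E\prod_s(1-q_s)\le2e^{-cN}+(1-c_0^2)^{0.2N}$.
\end{proof}

\subsection{Verifying Conditions (A1) and (A3)}

Let $G(y,x)\in\R^p$ be Borel, continuous in $y$, and admissible in $x$ uniformly in $y$. Let $\tilde P_{n,u}$ be the law under which the compensator of the jumps of $L$ on $[0,m\tau]$ is
\[
\exp\big(\ep u^\top G(Y_{t-},z/\delta)\big)f(z)\,dz\,dt,
\]
everything else being as under $P$. The change concerns a set of jump sizes of finite intensity, so $\tilde P_{n,u}$ is well defined and equivalent to $P$. We call it the \emph{tilted} model.

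Let $\tilde N$ be the compensated jump measure of $L$ under $P$, and let $s_j$ be the integral of $G(Y_{t-},z/\delta)$ against $\tilde N$ over cell $j$. By Girsanov's theorem, the density of $\tilde P_{n,u}$ is $\prod_j(1+\ep\zeta_j(u))$, where
\[
\zeta_j(u)=\int_{(j-1)\tau}^{j\tau}\int\mathcal E_{t-}\,\ep^{-1}\big(e^{\ep u^\top G(Y_{t-},z/\delta)}-1\big)\tilde N(dt,dz)
\]
and $\mathcal E$ is the density process restarted at $(j-1)\tau$. We have $\sup_{n,y}\int|G|^q\nu_n\,dx<\infty$ for every $q\ge1$, and for $u_n\to u$,
\[
\sup_y\int|\ep^{-1}(e^{\ep u_n^\top G}-1)-u^\top G|^2\nu_n\,dx\to0 .
\]
Kunita's inequality, the It\^o isometry and the bound $E[(\mathcal E_t-1)^2|\cF_{j-1}]\le C\ep^2$ now give (A1).

Fix $u$ and put $q_{n,r}(y)=r^{-1}E[(u^\top\check S_1)^2|Y_0=y]$. This is bounded uniformly in $n$, $r$ and $y$.

\begin{lemma}\label{tangent}
If $y_n\to y$, then $q_{n,r}(y_n)\to q_r(y):=\varsigma^{-1}Q_{r/\varsigma}\big(u^\top G(y,\rho\,\cdot)\big)$, where $\rho=\rho(y)$ and $\varsigma=\varsigma(y)$.
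\end{lemma}

\begin{proof}
For a random variable $S$ and a $\sigma$-field $\mathcal A$, the quantity $E[E[S|\mathcal A]^2]$ is the supremum of $E[2Sg-g^2]$ over $\mathcal A$-measurable $g$. Restricting to $|g|\le K'$ costs at most $ES^4/K'^2$. So this quantity is uniformly continuous in the law, for the total variation distance, as long as $ES^4$ is bounded. By ($*$) we may therefore take $\mu=0$ and $J=0$. The signs of the returns are then irrelevant.

By \eqref{flow}, replacing $G(Y_{t-},\cdot)$ with $G(y,\cdot)$ changes $S^n=u^\top S_1$ by $o(1)$ in $L^2$. Convergence of the characteristics then gives $(\xi^n,S^n)\Rightarrow(\xi^\circ,S)$. Here $\xi^\circ$ is strictly stable with L\'evy density $e^{\gamma_0}\nu_*$, and $S$ is the compensated sum of $u^\top G(y,\cdot)$ over its jumps in $[0,r]$. Realize this convergence almost surely on a space $\Omega_1$. Then $S^n\to S$ also in $L^2$.

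On a second space $\Omega_2$, realize the convergence of $B^n_t=(2k)^{-1/2}\sum_{i\le kt}(\se_i^2-1)$ to a Brownian motion $B$ almost surely. Let $v_i^\circ$ be the value of $v_i$ for the path $\sy_t(y_n)$, and let $\lambda_i=\log(v_i/v_i^\circ)$. Give $\Omega_1\times\Omega_2$ the density
\[
\Lambda_n=\exp\Big(\frac12\sum_{i\le rk}\big((1-e^{-\lambda_i})\se_i^2-\lambda_i\big)\Big)
\]
with respect to the product measure. Then the hidden path and $(v_i^\circ\se_i^2)_i$ have the joint law of the hidden path and the squared returns. By Bayes' formula, conditioning on the squared returns is the same as conditioning on $\Omega_2$.

By \eqref{flow}, for almost every point of $\Omega_1$ the function $t\mapsto\lambda_{\lceil kt\rceil}/\delta$ converges boundedly and almost everywhere to $\phi'(y)\xi^\circ_t$. Since $k\delta^2\to1$,
\[
\Lambda_n\to\Lambda=\exp\Big(\frac{\phi'(y)}{\sqrt2}\int_0^r\xi_t^\circ dB_t-\frac{\phi'(y)^2}4\int_0^r(\xi_t^\circ)^2dt\Big)
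\]
in probability, and hence in $L^1$ by Scheff\'e's lemma. Under $\Lambda$, the process $B$ equals $2^{-1/2}\phi'(y)\int_0^\cdot\xi^\circ_tdt$ plus an independent Brownian motion. By the first paragraph, $rq_{n,r}(y_n)\to E_\Lambda[E_\Lambda[S|B]^2]$. Finally, $\varsigma=e^{-\gamma_0}\rho^\beta$ and $\varsigma\rho^2\phi'(y)^2=2$. So $(\xi^\circ_{\varsigma t}/\rho,\,B_{\varsigma t}/\sqrt\varsigma)$ has the law of $(\xi_t,Z_t)$ under $\Lambda$, which gives the stated limit.
\end{proof}

The lemma implies that $q_r$ is continuous and that $q_{n,r}\to q_r$ locally uniformly. By \eqref{tail} and \eqref{flow}, a path that starts at $y$ moves by $o_P(1)(1+|y|)$ within a block, uniformly in $y$. The occupation measures of $Y$ on $[0,T_n]$ are tight by (C3). It follows that, for fixed $r$,
\begin{equation}\label{riemann}
u^\top\cT_{n,r}u=\frac1{T_n}\int_0^{T_n}q_r(Y_t)dt+o_P(1).
\end{equation}

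We shall use the following \emph{reference model}, which satisfies (G):
\[
T=1,\quad a(y,\theta)=\theta\in\R,\quad\theta_0=\gamma_0=0,\quad\phi(y)=\sqrt2y,\quad\mu=0,\quad J=0,\quad K(z)=K_\pm\ \ (\pm z>0).
\]
In this model $\rho=\varsigma=1$.

\medskip
\noindent{\bf Proof of Proposition \ref{info} (i).}
Take $G=g$ in the reference model. By \eqref{riemann}, $\|\ep\sum_b\check S_b\|_2^2=E\cT_{n,r}\to Q_r(g)$. Lemma \ref{blocks} then gives
\[
|Q_r(g)^{1/2}-Q_{r'}(g)^{1/2}|\le C(r^{-1/2}+r'^{-1/2})
\]
for integers $r,r'$. Moreover, $rQ_r(g)$ is the second moment of a martingale at time $r$, so it is nondecreasing. Hence the limit exists along all real $r$. \qed

\begin{proposition}\label{tilt}
Under (G), the laws of the observations under $\tilde P_{n,u}$ satisfy (L) with the limit $\Gamma_G$ given by
\[
u^\top\Gamma_Gu=\int\varsigma(y)^{-1}Q\big(u^\top G(y,\rho(y)\,\cdot)\big)\pi(dy).
\]
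The likelihood ratios are bounded in $L^2$.
\end{proposition}

\begin{proof}
It remains to check (A3). By (A1), the measures $\tilde P_{n,u'}$ are contiguous to $P$ for each $u'$, so \eqref{riemann} holds under them too. Under (E), its right-hand side tends to $\int q_r\,d\pi$ under $P$, and hence under $\tilde P_{n,u'}$. Under (F), we have, uniformly in $y$,
\[
\int\big(z^2\wedge1+|z|1_{\{|z|\le1\}}\big)\big|e^{\ep u'^\top G(y,z/\delta)}-1\big|f(z)dz\le C\ep\,(\delta/\tau+\log^2\delta)\to0 .
\]
So the characteristics of $L$ under $\tilde P_{n,u'}$ converge to those under $P$, and $(Y_0,L)$ converges in law \cite[Chapter VIII]{js}. Since $Y$ is a continuous function of $(Y_0,L)$, the law of $\cT_{n,r}$ converges to a limit that does not depend on $u'$. In both cases, $\int q_r\,d\pi\to u^\top\Gamma_Gu$ as $r\to\infty$ by Proposition \ref{info} (i) and bounded convergence. Now apply Theorem \ref{crit}.
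\end{proof}

\section{Proof of the LAMN property for pure-jump stochastic volatility}\label{sec-lamn}

\subsection{Approximation of the local alternatives}\label{sec-tv}

For $0<\eta<1/4$, let $\dot a_\eta(y)$ be the projection of $\dot a(y)$ onto the ball of radius $|\log\eta|$. Write $\psi_u(x)=u_1-u_2\log|x|$, and define $d_\eta(u)$ accordingly. Define $G_\eta$ by
\[
u^\top G_\eta(y,x)=\psi_u(x)1_{\{|x|>\eta\}}+c_u(y)1_{(\eta,2\eta]}(x),\qquad
c_u(y)=\frac{e^{-\gamma_0}u_0^\top\dot a_\eta(y)+d_\eta(u)}{\int_\eta^{2\eta}x\nu_*\,dx}.
\]
Then $|c_u(y)|\le C(\eta^{\beta-1}+1)|\log\eta|$ for bounded $u$. Let $P^\eta_{n,u}$ be the law of the observations in the model tilted by $G_\eta$.

\begin{proposition}\label{tv}
Assume (G). If $u_n\to u$, then $\lim_{\eta\to0}\limsup_n\|P_{n,u_n}-P^\eta_{n,u_n}\|=0$.
\end{proposition}

We use a standard inequality for the Hellinger process \cite[Chapter V]{js}, and include its short proof.

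\begin{lemma}\label{hell}
Let $\sQ$ and $\sQ'$ be two laws of a sequence of random elements. Let $1-H_j^2$ be the Hellinger affinity between the two conditional laws of the $j$th element given the preceding ones. For $0<\varkappa<1$,
\[
\|\sQ-\sQ'\|\le4\sqrt{2\varkappa}+2\,\sQ\Big(\sum_jH_j^2>\varkappa\Big).
\]
\end{lemma}

\begin{proof}
Let $\sQ''$ use the transitions of $\sQ'$ as long as $\sum_{i\le j}H_i^2\le\varkappa$, and those of $\sQ$ afterwards. The product of the conditional affinities between $\sQ$ and $\sQ''$ is at least $1-\varkappa$ on every path. So their affinity is at least $1-\varkappa$, and $\|\sQ-\sQ''\|\le2\sqrt{2\varkappa}$. Moreover,
$\|\sQ''-\sQ'\|\le2\sQ''(\sum H_j^2>\varkappa)\le2\sQ(\sum H_j^2>\varkappa)+\|\sQ-\sQ''\|$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{tv}.}
We measure time in units of $\tau$, and jumps and drifts in units of $\delta$. The constants $C$ do not depend on $\eta$, but how large $n$ must be may depend on it. Let $\theta_n$ be the drift parameter of $\alpha_0+R_nu_n$. The true alternative and the tilted model have the jump densities
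\[
\nu_n'(x)=\nu_n(x)e^{\ep\psi_{u_n}(x)}\qquad\text{and}\qquad\tilde\nu_n(y,x)=\nu_n(x)e^{\ep u_n^\top G_\eta(y,x)} .
\]
These coincide for $|x|>2\eta$ and for $x<-\eta$.

\emph{Step 1: the drifts nearly agree.} Write each of the two hidden processes as the sum of a drift, its compensated jumps with $|x|\le2\eta$, and its uncompensated larger jumps. At the level $y$, the drift of the true alternative minus that of the tilted model is
\[
\ep\,e_n(y)=\frac\tau\delta\big(a(y,\theta_n)-a(y,\theta_0)\big)+\int(x1_{\{|x|\le\eta\}}-\chi_n)(\nu_n'-\nu_n)dx-\int_\eta^{2\eta}x(\tilde\nu_n-\nu_n')dx .
\]
After division by $\ep$, the three terms converge to $u_0^\top\dot a(y)$, $e^{\gamma_0}d_\eta(u)$ and $e^{\gamma_0}c_u(y)\int_\eta^{2\eta}x\nu_*dx$. Hence $e_n\to u_0^\top(\dot a-\dot a_\eta)$.

Under (F), this convergence is uniform and the limit is zero for small $\eta$. Under (E), it is locally uniform and $|e_n|\le C_\eta(1+\bar a)$. Ergodicity and the contiguity of the tilted model to $P$ then show that, in both cases and under the tilted model,
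\begin{equation}\label{mismatch}
\frac1{m\tau}\int_0^{m\tau}e_n(Y_t)^4dt\to\omega_1(\eta)\quad\text{in probability},\qquad\lim_{\eta\to0}\omega_1(\eta)=0 .
\end{equation}

\emph{Step 2: the small jumps nearly agree.} On $(0,2\eta]$, put $p=\tilde\nu_n(y,\cdot)$, $q=\nu_n'$, $\bar p(x)=\int_x^{2\eta}p$ and $\bar q(x)=\int_x^{2\eta}q$. Both densities have infinite mass. So $x\mapsto x^*=\bar q^{-1}(\bar p(x))$ maps the measure $p\,dx$ to $q\,dx$. There is $\kappa=O(\ep)$ such that
\[
\underline p(x):=c\,x^{-1-\beta+\kappa}\le p,q\le Cx^{-1-\beta-\kappa},\qquad
|\bar p-\bar q|(x)\le C\ep\big(|\log x|+\sup_y|c_{u_n}(y)|\big)x^{-\beta-\kappa}.
\]
If $x<x^*$, then $\int_x^{x^*}p=(\bar q-\bar p)(x^*)$. If $x^*<x$, then $\int_{x^*}^xq=(\bar p-\bar q)(x)$. As $\underline p$ is decreasing, $|x^*-x|$ is at most the value of $|\bar p-\bar q|/\underline p$ at $x\vee x^*$. Therefore, for large $n$ and all $y$,
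\begin{equation}\label{transport}
\int_0^{2\eta}(x^*-x)^2p\,dx\le\int_0^{2\eta}\frac{(\bar p-\bar q)^2}{\underline p^2}(p+q)\,dx\le C\ep^2\omega_2(\eta),
\end{equation}
where $\omega_2(\eta)=(\eta^\beta+\eta^{2-\beta})\log^2\eta\to0$. If $K_->0$, we treat $[-2\eta,0)$ in the same way. For $|x|>2\eta$, put $x^*=x$.

\emph{Step 3: a coupling with restarts.} Fix a probability density $p_*$ supported on $[1,2]$ with $\sqrt{p_*}\in C^1(\R)$. Fix $c_*>0$ such that $c_*p_*\le\nu_n'$ for large $n$. In both models, split off the component $c_*p_*$ of the jump density. Its jump times cut the time axis into \emph{segments} whose durations $\sd$ are independent and exponential with rate $c_*$.

On a segment, start two processes at the same level. Let $\tilde Y$ follow the tilted model without the component $c_*p_*$. Map each of its jumps $x$ to $x^*$, using the map of Step 2 for $y=\tilde Y_{t-}$. The resulting point process has the nonrandom compensator $(\nu_n'-c_*p_*)\,dx\,dt$, so it is Poisson. Let $Y'$ solve the equation of the true alternative without the component $c_*p_*$, driven by this point process.

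At the end of the segment, draw a common starting level for the next segment, in one of two ways. Under $\sQ$ it is the final value of $\tilde Y$ plus a jump with density $p_*$. Under $\sQ'$ it is the final value of $Y'$ plus such a jump. Under $\sQ$ the concatenation of the paths $\tilde Y$ follows the tilted model. Under $\sQ'$ the concatenation of the paths $Y'$ follows the true alternative. Generate the returns from $\tilde Y$ under $\sQ$ and from $Y'$ under $\sQ'$. The law of $J$ is the same in both cases, since the jumps of original size exceeding $z_0$ are shared.

\emph{Step 4: the distance.} Put $F=(Y'-\tilde Y)/\delta$. At a restart, $H_j^2\le CF^2$, since $\sqrt{p_*}$ is $C^1$ with compact support. By \eqref{gauss}, each return contributes at most $C\delta^2\sup F^2$ to the sum of squared Hellinger distances, the supremum being over its step. A segment meets at most $2+k\sd$ steps, and $k\delta^2\to1$. By Lemma \ref{hell}, it suffices to show that
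\[
\mathsf H=\sum_{\text{segments}}(1+\sd)\sup F^2
\]
tends to $0$ in $\sQ$-probability as $n\to\infty$ and then $\eta\to0$. The sum is over the segments that meet $[0,m]$, and $F$ is considered up to time $m$.

On a segment, $F$ starts at $0$ and satisfies $dF=(\ep e_n(\tilde Y)+O(\tau|F|))dt+d\mathsf M$. Here $\mathsf M$ is a martingale with $d\langle\mathsf M\rangle\le C\ep^2\omega_2(\eta)dt$, by \eqref{transport}. Gronwall's inequality gives
\[
\sup F^2\le Ce^{C\tau\sd}\Big(\sup\mathsf M^2+\ep^2\sd\int e_n(\tilde Y)^2dt\Big),
\]
where the integral is over the segment. The expected number of segments is $1+c_*m$, and $\sd$ is independent of the motion within its segment. By Doob's inequality and Wald's identity, the martingale terms contribute to $\mathsf H$ an amount with mean at most $Cm\ep^2\omega_2(\eta)$. By the Cauchy--Schwarz inequality, the other terms contribute at most
\[
C\Big(\ep^2\sum_{\text{segments}}(1+\sd)^5e^{2C\tau\sd}\Big)^{1/2}\Big(\ep^2\int_0^me_n(\tilde Y)^4dt\Big)^{1/2}.
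\]
The first factor has bounded second moment, and the second tends to $\omega_1(\eta)^{1/2}$ by \eqref{mismatch}. This completes the proof. \qed

\subsection{Proof of Proposition \ref{info} (ii)}

In the reference model, $w^\top G_\eta=g_{w,\eta}$. Apply Proposition \ref{tilt} to $G=(g_{w,\eta},g_{w,\eta'})$. The parameters $(1,0)$ and $(0,1)$ give the laws $P^\eta_{n,w}$ and $P^{\eta'}_{n,w}$. Since the likelihood ratios are uniformly integrable,
\[
\|P^\eta_{n,w}-P^{\eta'}_{n,w}\|\to\big\|N(0,1)-N\big(Q(g_{w,\eta}-g_{w,\eta'})^{1/2},1\big)\big\| .
\]
Proposition \ref{tv} now shows that $Q(g_{w,\eta}-g_{w,\eta'})\to0$ as $\eta,\eta'\to0$. The functional $Q^{1/2}$ is a seminorm, so $Q(g_{w,\eta})$ converges. Each $Q(g_{w,\eta})$ is a nonnegative quadratic form in $w$, and so is the limit. This defines $\cI$.

To prove that $\cI$ is definite, let $\tent(t)=1-|t-1|$ on $[0,2]$. For $\lambda>0$, put
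\[
F_j=\exp\big(i\lambda(Z_{2j}-2Z_{2j-1}+Z_{2j-2})\big).
\]
We have $Z_2-2Z_1+Z_0=\int_0^2\tent\,d\xi+B_2-2B_1$. So $F_j$ depends only on the increments of $(\xi,B)$ on $[2j-2,2j]$, the $F_j$ are independent and identically distributed, and $EF_1\ne0$. The Mecke formula gives
\[
\mathsf c(g):=E\Big[F_1\int_0^2\!\!\int g\,d\tilde N_*\Big]=E[F_1]\int_0^2\!\!\int g(x)\big(e^{i\lambda\tent(t)x}-1\big)\nu_*(x)\,dx\,dt .
\]
Correlate the conditional expectation in the definition of $Q_{2N}(g)$ with $\sum_{j\le N}(F_j-EF_j)$. The Cauchy--Schwarz inequality gives $N^2|\mathsf c(g)|^2\le2NQ_{2N}(g)\cdot N$, and hence $Q(g)\ge|\mathsf c(g)|^2/2$.

As $\eta\to0$, locally uniformly in $s$,
\[
\int g_{w,\eta}(x)(e^{isx}-1)\nu_*dx\to\kappa_w(s):=iw_0s+\int\psi_w(x)\big(e^{isx}-1-isx1_{\{\beta>1\}}\big)\nu_*dx,
\]
with a symmetric principal value if $\beta=1$. Suppose that $w^\top\cI w=0$. Then $\int_0^2\kappa_w(\lambda\tent(t))dt=\frac2\lambda\int_0^\lambda\kappa_w(s)ds=0$ for every $\lambda>0$, so $\kappa_w=0$ on $(0,\infty)$. By scaling,
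\[
{\rm Re}\,\kappa_w(s)=-s^\beta\big(C_1(w_1+w_2\log s)+C_2w_2\big)\qquad\text{with }C_1>0 .
\]
Hence $w_2=w_1=0$, and then $w_0=0$. \qed

\subsection{Proof of Theorem \ref{main}}\label{sec-loc}

First assume (G). Let $M_\eta(y)$ be $M(y)$ with $\dot a$ replaced by $\dot a_\eta$. The substitution $x\mapsto\rho x$ in the definitions of $c_u$ and $d_\eta$ shows that
\[
u^\top G_\eta(y,\rho x)=g_{M_\eta(y)u,\,\eta/\rho}(x),\qquad\rho=\rho(y).
\]
By \eqref{global}, $\rho$ is bounded and bounded away from $0$. So Proposition \ref{info} (ii) and dominated convergence give $\Gamma_{G_\eta}\to\Gamma$. Propositions \ref{tilt} and \ref{tv} and Lemma \ref{approx} now give (L). This covers the case (E).

Next assume only (C1), (C2) and (F), and shrink $\Theta$ to a small ball around $\theta_0$. For a compact interval $\mathcal K\subset I$, modify the coefficients outside $\mathcal K$ so that $a$ and $\mu$ vanish for large $|y|$, $\phi$ is affine for large $|y|$ with $\phi'>0$ everywhere, and (G) holds. The original and modified models coincide until the hidden process leaves $\mathcal K$.

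Under $\alpha_0+R_nu_n$, the process $L$ converges in law to its version under $\alpha_0$. The same is then true of the modified hidden process. By the portmanteau theorem, the upper limit of the total variation distance between the two laws of the observations is at most twice the probability, under $\alpha_0$, that the closure of $\{Y_t:t\le T\}$ is not contained in the interior of $\mathcal K$. Outside this event the two matrices $\Gamma$ are equal. Its probability tends to $0$ as $\mathcal K\uparrow I$, so Lemma \ref{approx} gives (L).

Finally, since $\cI$ is positive definite, $u^\top\Gamma u=0$ forces $M(y)u=0$ for $\pi$-almost every $y$. Then $u_2=0$, $u_1=0$ and $\dot a^\top u_0=0$ $\pi$-almost everywhere. Under (C4) this gives $u=0$. \qed

\section{Construction of an efficient estimator}\label{sec-est}

We first construct an explicit estimator $\hat\alpha_n$ with $R_n^{-1}(\hat\alpha_n-\alpha_0)=O_P(1)$. As in Jacod and Todorov \cite{jt}, it uses local characteristic functions. It may be defined arbitrarily on the events, of vanishing probability, on which the formulas below have no meaning. For cells of $k$ returns, put
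\[
\hat Y_j=\phi^{-1}\Big(\frac1k\sum_{i=(j-1)k+1}^{jk}\log\frac{(\Delta_iX)^2}h-E\log\se_1^2\Big).
\]

Three reductions simplify the proof.
\begin{itemize}
\item We use only values of $k$ that grow like a power of $n$. So, when $Y$ stays in a compact set, all $\hat Y_j$ stay in a given neighbourhood of it with probability tending to one. As in Section \ref{sec-loc}, we may thus assume that $A$ has compact support, $\phi$ is affine for large $|y|$, and (G) holds.
\item By Girsanov's theorem, setting $\mu=0$ is an equivalent change of measure, which preserves tightness.
\item Removing $J$ changes only $O_P(1)$ of the $\hat Y_j$, each by $o_P(1)$. This changes the count in Section \ref{sec-scale} by $O_P(1)$, the bounded averages below by $O_P(\tau)$, and the criterion \eqref{pilot} by $o_P(1)$. None of these changes affects the argument, so we take $J=0$.
\end{itemize}

\subsection{Choice of the scale}\label{sec-scale}

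Take $k=\lceil\sqrt n\rceil$ and $x_n=n^{-1/10}$. Following the counting idea of A\"it-Sahalia and Jacod \cite{aj}, let $N_n$ be the number of $j$ with $|\hat Y_{j+1}-\hat Y_j|>x_n$.

Given the past before cell $j$, this event has probability of exact order $khx_n^{-\beta_0}$. The upper bound follows from \eqref{tail} and \eqref{flow}, because the average of the $\log\se_i^2$ over a cell deviates from its mean by more than $cx_n$ only with exponentially small probability. For the lower bound, consider the event that $L$ has exactly one jump in $(Cx_n,2Cx_n)$ in the two cells, that this jump lies within $kh/2$ of their common boundary, and that the rest of $L$ stays below $x_n$ in modulus. For a large $C$, this event produces an exceedance with conditional probability tending to one.

Summing over even and odd $j$ separately, we see that $N_nx_n^{\beta_0}$ is bounded away from $0$ and $\infty$ in probability. Hence
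\[
\tilde\beta=10\log N_n/\log n=\beta_0+O_P(1/\log n).
\]
From now on, let $k$ be the power of two nearest to $n^{2/(2+\tilde\beta)}$, and redefine $\tau=kh$ and $\delta=k^{-1/2}$. With probability arbitrarily close to one, $k$ takes one of a bounded number of nonrandom values of order $n^{2/(2+\beta_0)}$. We may therefore treat $k$ as nonrandom, with $\tau\asymp\delta^{\beta_0}$. Let $\bar R_n$ be the rate matrix formed with these $\tau$ and $\delta$. Then $R_n^{-1}\bar R_n$ and its inverse are bounded.

\subsection{Residuals and their characteristic function}

Let $\sy_t^\theta$ be the flow of $\dot y=\theta^\top A(y)$, and put
\[
\mathsf A_\theta(y)=\phi^{-1}\Big(\frac1\tau\int_0^\tau\phi(\sy_t^\theta(y))dt\Big),\qquad H_\theta=\mathsf A_\theta\circ\sy_\tau^\theta\circ\mathsf A_\theta^{-1}.
\]
In the absence of noise, $H_\theta$ maps the average level of one cell to that of the next. Since $\mathsf A_\theta$ is a smooth $O(\tau)$ perturbation of the identity, $H_\theta(y)=y+\tau\theta^\top A(y)+O(\tau^2)$, and the derivatives of the remainder in $(y,\theta)$ are also $O(\tau^2)$. With $\mathsf v={\rm Var}(\log\se_1^2)$ and $A_j=A(\hat Y_{2j-1})$, define
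\[
D_j(\theta)=\frac{\hat Y_{2j}-H_\theta(\hat Y_{2j-1})}\delta,\qquad
Z_j(\theta,\lambda)=\exp\Big(i\lambda D_j(\theta)+\frac{\mathsf v\lambda^2}{\phi'(\hat Y_{2j-1})^2}\Big).
\]
For $\theta\in\bar\Theta$ and $\vartheta=(\theta-\theta_0)\tau/\delta$, we then have
\begin{equation}\label{shift}
D_j(\theta)-D_j(\theta_0)=-\vartheta^\top(A_j+O(\tau)).
\end{equation}
Let $\Xi_\alpha(s)=\log E_\alpha e^{isL_1}$ and $\Psi_\alpha(\lambda)=\tau\int_0^2\Xi_\alpha(\lambda\tent(t)/\delta)dt$. These depend only on $(\gamma,\beta)$.

\begin{lemma}\label{cf}
Let $g$ be bounded and Lipschitz. Uniformly in $0<\lambda\le2$ and $j$, the conditional mean of $g(\hat Y_{2j-1})(Z_j(\theta_0,\lambda)-e^{\Psi_{\alpha_0}(\lambda)})$ given the past at time $(2j-2)\tau$ is $O(\sqrt\tau)$. Moreover,
\begin{equation}\label{re}
-2\,{\rm Re}\,\Psi_{\alpha_0}(\lambda)=\kappa(\beta_0)e^{\gamma_0}\tau\delta^{-\beta_0}\lambda^{\beta_0}+O(\sqrt\tau),\qquad
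\kappa(\beta)=\frac{4(K_++K_-)}{1+\beta}\int_0^\infty\frac{1-\cos x}{x^{1+\beta}}dx .
\end{equation}
\end{lemma}

\begin{proof}
Take $j=1$ and $Y_0=y$, and write $\beta=\beta_0$. For $l=1,2$, we have $\phi(\hat Y_l)=k^{-1}\sum_i\log(v_i/h)+\delta\mathsf n_l$, where $\mathsf n_l=k^{-1/2}\sum_i(\log\se_i^2-E\log\se_1^2)$ and the sums are over cell $l$. The variables $\mathsf n_1$, $\mathsf n_2$ and $L$ are independent. Put
\[
\sW=1+\delta^{-1}\sup_{t\le2\tau}|L_t|+|\mathsf n_1|+|\mathsf n_2| .
\]
By \eqref{tail}, $P(\sW>x)\le Cx^{-\beta}$. As $\beta<2$, this gives
\begin{equation}\label{W}
E[(\tau+\delta\sW^2)\wedge1]\le C\delta^{\beta/2}\le C\sqrt\tau .
\end{equation}
First-order bounds based on \eqref{flow} give
\begin{equation}\label{crude}
|D_1(\theta_0)|\le C\sW,\qquad|\hat Y_1-y|+|\hat Y_2-y|\le C(\tau+\delta\sW).
\end{equation}

On $\{\delta\sW\le1\}$ we expand to second order. By Hoeffding's lemma, $\log(v_i/h)$ differs from the mean of $\phi(Y)$ over the step by at most the squared oscillation of $\phi(Y)$ there, which is $O(\delta^2\sW^2)$. Linearizing the equation along the flow gives
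\[
Y_t=\sy_t(y)+\int_0^t\exp\Big(\int_s^t\partial_ya(\sy_{s'}(y),\theta_0)ds'\Big)dL_s+O(\delta^2\sW^2).
\]
Apply Taylor's formula to $\phi$, $\phi^{-1}$ and $H_{\theta_0}$. The terms of order zero cancel by the definition of $H_{\theta_0}$, and we obtain
\[
D_1(\theta_0)=\frac1\delta\int_0^{2\tau}\tent_n(s/\tau)dL_s+\frac{\mathsf n_2-\mathsf n_1}{\phi'(y)}+O\big(\tau|\mathsf n_1|+\tau|\mathsf n_2|+\delta\sW^2\big),
\]
where $\tent_n=\tent+O(\tau)$ is nonrandom. The second term has the characteristic function $\exp(-\mathsf v\lambda^2/\phi'(y)^2)+O(\delta)$. The first has the characteristic function $\exp\int_0^2\tau\Xi_{\alpha_0}(\lambda\tent_n(t)/\delta)dt$.

Let $\Xi_*$ be the exponent of $\xi$. By (C5), for bounded $s$,
\[
\tau\Xi_{\alpha_0}(s/\delta)=e^{\gamma_0}\tau\delta^{-\beta}\Xi_*(s)+ib_ns+O\Big(\int(x^2\wedge1)(\delta|x|\wedge1)|x|^{-1-\beta}dx\Big),
\]
where $b_n$ is real and bounded. The error is $O(\delta+\delta^\beta|\log\delta|)=O(\sqrt\tau)$. Taking real parts gives \eqref{re}. For bounded $s,s'$, homogeneity gives $|\Xi_*(s')-\Xi_*(s)|\le C|s'-s||s|^{(\beta\wedge1)-1}$, and $\tent^{(\beta\wedge1)-1}$ is integrable. So replacing $\tent_n$ with $\tent$ costs $O(\sqrt\tau)$. By \eqref{W} and \eqref{crude}, the remainder in $D_1(\theta_0)$, and the replacement of $\hat Y_1$ with $y$ in $g$ and $\phi'$, also cost $O(\sqrt\tau)$.
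\end{proof}

Write $\ave_j$ for an average over $j$. The number of terms is of order $1/\tau$. So Lemma \ref{cf} and the orthogonality of martingale differences give, for nonrandom $\lambda\in(0,2]$,
\begin{equation}\label{avg}
\ave_j\,g(\hat Y_{2j-1})\big(Z_j(\theta_0,\lambda)-e^{\Psi_{\alpha_0}(\lambda)}\big)=O_P(\sqrt\tau).
\end{equation}
By \eqref{crude}, $\hat\Sigma=\ave_jA_jA_j^\top$ tends to $\int AA^\top d\pi$, which is positive definite by (C4).

\subsection{Proof of Theorem \ref{est}}

\emph{Step 1: a rough estimator of $\theta$.} Let $\tilde\theta$ minimize
\begin{equation}\label{pilot}
\ave_j\log(1+|D_j(\theta)|)
\end{equation}
over $\bar\Theta$. At $\theta_0$ this criterion is $O_P(1)$, by \eqref{crude}. Hence $\ave_j\log(1+|D_j(\tilde\theta)-D_j(\theta_0)|)=O_P(1)$. Since $A$ is bounded and $\hat\Sigma$ has a positive definite limit, the following holds with probability close to one when $c>0$ is small: for every unit vector $e$, a fraction at least $c$ of the indices satisfies $|e^\top A_j|\ge c$. By \eqref{shift}, it follows that $\tilde\vartheta=(\tilde\theta-\theta_0)\tau/\delta=O_P(1)$.

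\emph{Step 2: the jump parameters.} Put
\[
U(\lambda)=\ave_j{\rm Re}\Big(Z_{2j}(\tilde\theta,\lambda)\overline{Z_{2j-1}(\tilde\theta,\lambda)}\Big).
\]
By \eqref{shift}, replacing $\tilde\theta$ with $\theta_0$ changes the phase of the $j$th term by $O(|\tilde\vartheta|(\tau+|A_{2j}-A_{2j-1}|))$. By \eqref{W} and \eqref{crude}, the average of these changes is $O_P(\sqrt\tau)$. Two successive applications of Lemma \ref{cf} then give $U(\lambda)=\exp(2\,{\rm Re}\,\Psi_{\alpha_0}(\lambda))+O_P(\sqrt\tau)$. Define $(\hat\gamma,\hat\beta)$ by
\[
-\log U(\lambda)=\kappa(\hat\beta)e^{\hat\gamma}\tau\delta^{-\hat\beta}\lambda^{\hat\beta},\qquad\lambda=1,2 .
\]
By \eqref{re}, both $\hat\beta-\beta_0$ and $\hat\gamma-\gamma_0-(\hat\beta-\beta_0)\log\delta$ are $O_P(\sqrt\tau)$. This is the required accuracy.

Let $\hat\Psi$ be $\Psi_\alpha$ at $(\hat\gamma,\hat\beta)$. The corresponding rescaled L\'evy density is the true one multiplied by $e^{\sqrt\tau\psi_u(x)}$, with $u=O_P(1)$. So the L\'evy--Khintchine formula gives $\sup_{0<\lambda\le2}|\hat\Psi(\lambda)-\Psi_{\alpha_0}(\lambda)|=O_P(\sqrt\tau)$ in each of the cases (a)--(c).

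\emph{Step 3: the drift.} Given an estimator $\theta$ with $\vartheta=O_P(1)$ and a frequency $\lambda\in(0,1]$, let $\theta'$ be the projection onto $\bar\Theta$ of
\[
\theta+\frac\delta{\tau\lambda}\hat\Sigma^{-1}\ave_jA_j\,{\rm Im}\big(Z_j(\theta,\lambda)e^{-\hat\Psi(\lambda)}\big).
\]
Expand the factor $e^{-i\lambda\vartheta^\top(A_j+O(\tau))}$ that comes from \eqref{shift}, and apply \eqref{avg} to the entries of $A$ and $AA^\top$. This shows that the average equals $-\lambda\hat\Sigma\vartheta+O_P(\sqrt\tau+\lambda^2|\vartheta|^2)$. The projection does not increase the distance to $\theta_0$. Hence
\[
(\theta'-\theta_0)\tau/\delta=O_P(\sqrt\tau/\lambda+\lambda|\vartheta|^2).
\]
Start from $\tilde\theta$ and take one step with $\lambda=\tau^{1/4}$, which leaves an error $O_P(\tau^{1/4})$. A second step with $\lambda=1$ gives $\hat\theta$ with $(\hat\theta-\theta_0)\tau/\delta=O_P(\sqrt\tau)$. Thus $\hat\alpha_n=(\hat\theta,\hat\gamma,\hat\beta)$ satisfies $R_n^{-1}(\hat\alpha_n-\alpha_0)=O_P(1)$.

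\emph{Step 4: one-step improvement.} We return to the original model and use Le Cam's construction \cite{ly00}. Round $\hat\alpha_n$ to a point $\alpha_n^\circ$ of the lattice $\bar R_n\mathbb Z^{d+2}$. Let $\ell_n(e)$ be the log-likelihood ratio of the observations between $\alpha_n^\circ+\bar R_ne$ and $\alpha_n^\circ$. Form $V_n^\circ$ and $\cT_n^\circ$ from $\ell_n$ as in \eqref{polar}, and put
\[
\alpha_n^*=\alpha_n^\circ+\bar R_n(\cT_n^\circ)^{-1}V_n^\circ .
\]
With probability arbitrarily close to one, all parameter values used here belong to a bounded number of nonrandom sequences $\alpha_0+R_nu_n$ with $(u_n)$ bounded. By passing to subsequences, we see that the expansion of Theorem \ref{main} holds along each of them. Put $u_n^\circ=R_n^{-1}(\alpha_n^\circ-\alpha_0)$ and $\mathsf B_n=R_n^{-1}\bar R_n$. Then
\[
V_n^\circ=\mathsf B_n^\top(V_n-\cT_nu_n^\circ)+o_P(1),\qquad\cT_n^\circ=\mathsf B_n^\top\cT_n\mathsf B_n+o_P(1).
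\]
Since $\Gamma$ is positive definite, $R_n^{-1}(\alpha_n^*-\alpha_0)=\cT_n^{-1}V_n+o_P(1)$. \qed

\end{document}
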